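\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\SWp}{\mathcal{SW}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\stmt}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\it Proof}: }
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\title{Superconformal Simple Type\\ and\\ Polynomial Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Mari\~no, Moore and Peradze proved that a four-manifold of superconformal
simple type with $B>0$ basic classes, counted up to sign, satisfies
$c_1^2\ge\chi_h-2B-1$. We obtain this generalized Noether inequality by
evaluating their sum rules on one explicit polynomial. We also reprove their
theorem that complex surfaces are of superconformal simple type, without the
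classification of surfaces or any formula for log transforms. An example shows
that, in the inequality, basic classes must be taken modulo torsion.
\end{abstract}

\section{Introduction}

Guided by quantum field theory, Mari\~no, Moore and Peradze \cite{MMP1}
proposed a system of sum rules for Seiberg--Witten invariants, the
superconformal simple type (SST) condition. Their main theorem turns these rules
into a generalized Noether inequality. Its proof
\cite[Theorem 8.1.1]{MMP2} treats the rules as an overdetermined linear system
for the invariants. Later work has concentrated on their conjecture that the
rules always hold. For $b_1=0$ and simple type, Feehan and Leness \cite{FL},
following \cite{FKLM}, derive it from a gluing hypothesis for $SO(3)$
monopoles. Both papers quote the inequality from \cite{MMP2}.

In this letter we prove the inequality by testing the sum rules on a polynomial
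which vanishes at all basic classes but one. No determinant, generic choice or
division into cases is needed. The complete argument consists of Lemma 2.2 and
the proof of Theorem 4.1.

Section three, which that argument does not use, treats the other two theorems
of \cite{MMP1}. The known proofs that complex surfaces are SST use the
Enriques--Kodaira classification \cite{MMP1,GNY} or, for projective surfaces
with $b_1=0$, Mochizuki's formula and instanton counting \cite{GNY}. We argue
directly from the canonical linear system. Section five concerns torsion.

\section{The sum rules}

Throughout, $X$ is a closed, connected, oriented smooth four-manifold with
$b_2^+>1$. Put
\[
\chi_h=\frac{\chi+\sigma}{4},\qquad c_1^2=2\chi+3\sigma,\qquad
c=c(X)=\chi_h-c_1^2 .
\]
We keep the standing assumption of \cite{MMP1} that $X$ has simple type:
$c_1(\fs)^2=c_1^2$ for every ${\rm Spin}^c$ structure with $SW(\fs)\ne0$.

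For $x\in H^2(X,\Z)/{\rm torsion}\subset H^2(X,\R)$, let $SW(x)$ be the sum of
the $SW(\fs)$ with $c_1(\fs)=x$ modulo torsion. Call $x$ {\it basic} if
$SW(x)\ne0$. The basic classes are characteristic and finite in number. If there
are any, then $\chi_h\in\Z$ and $SW(-x)=(-1)^{\chi_h}SW(x)$ \cite{W}.

Fix a characteristic class $\upsilon$, and define the twisted series
\[
S_X(z)=\sum_x a(x)\,e^{x\cdot z},\qquad
a(x)=(-1)^{(\upsilon^2+\upsilon\cdot x)/2}SW(x),\qquad z\in H^2(X,\R).
\]
Replacing $\upsilon$ by $\upsilon+2u$ multiplies $S_X$ by the constant
$(-1)^{u^2}$. We often abbreviate $e^{x\cdot z}$ to $e^x$.

\stmt{Definition 2.1} \cite{MMP1}. The manifold $X$ is {\it SST} if $S_X$
vanishes to order at least $c-3$ at the origin.

\bigskip
One more order comes for free, by a parity observation found in
\cite{MMP1,GNY}.

\stmt{Lemma 2.2.} {\it If $X$ is SST, then $S_X$ vanishes to order at least
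$c-2$. Equivalently,}
\begin{equation}\label{rule}
\sum_x a(x)P(x)=0\qquad
\text{for every polynomial $P$ on $H^2(X,\R)$ of degree $\le c-3$.}
\end{equation}

\pf In suitable linear coordinates, the derivatives of $S_X$ of order $k$ at
the origin are the sums $\sum a(x)P(x)$ with $P$ a monomial of degree $k$. So
only $k=c-3$ needs attention. For basic $x$ we have
$\upsilon\cdot x\equiv x^2=c_1^2 \pmod 2$, and hence $a(-x)=(-1)^c a(x)$. As
$P(-x)=(-1)^{c-3}P(x)$, the sum equals its own negative. $\spadesuit$

\section{Two sources of SST manifolds}

The first source is surgery. Write $\SWp_X=\sum SW(x)e^x$ for the untwisted
series. As in \cite{MMP1}, the operations below are taken in the setting of the
product formulae of \cite{FS,MMS}; in particular the torus $T$ lies in a cusp
neighborhood. Up to sign, those formulae give the series of the new manifold
$X'$ as follows:
\[
\begin{array}{l|l|l}
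\text{operation} & \SWp_{X'} & c(X')\\ \hline
\text{blowup, with exceptional class } E & \SWp_X\cdot 2\cosh E & c(X)+1\\
\text{fiber sum along } T & \SWp_{X_1}\cdot\SWp_{X_2}\cdot(2\sinh T)^2
 & c(X_1)+c(X_2)\\
\text{knot surgery along } T & \SWp_X\cdot\Delta(e^{2T}) & c(X)\\
\text{log transform of order } p & \SWp_X\cdot\bigl(\sinh T/\sinh(T/p)\bigr)
 & c(X)
\end{array}
\]
Here $\Delta$ is the symmetrized Alexander polynomial of the knot. The exponents
in each factor are carried to $X'$ by a linear map preserving intersection
numbers, and exponents from different factors become orthogonal.

\stmt{Theorem 3.1.} {\it Each of these four operations takes SST manifolds to
SST manifolds.}

\pf This is the argument of \cite{MMP1}, with the signs handled all at once. We
may suppose that $X'$ has a basic class, and we take it as $\upsilon$. Write
$\upsilon=\sum\upsilon_j$, with one exponent $\upsilon_j$ from each factor. For
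any such sum $x=\sum x_j$ we have
$\upsilon^2+\upsilon\cdot x=\sum(\upsilon_j^2+\upsilon_j\cdot x_j)$, so the
twisting can be done factor by factor. It turns each $\SWp$ into the
corresponding $\pm S$, turns $\cosh E$ into $\pm\sinh E$, and leaves the factors
involving $T$ unchanged, since $T^2=0$. Adding orders of vanishing and using
Lemma 2.2 gives order at least $c(X')-2$ in every row. $\spadesuit$

\bigskip
The second source is complex geometry. Let $K$ be the canonical class of a
compact complex surface, so that $c_1^2=K^2$ and $\chi_h=1-q+p_g$. We use the
following textbook facts \cite[Chapters III--V]{BHPV}.

\begin{itemize}
\item[(i)] Either $X$ is K\"ahler and $b_2^+=2p_g+1$, or $h^{1,0}=q-1$ and
$b_2^+=2p_g$. (We need the K\"ahler metric only on elliptic surfaces, where it
is due to Miyaoka \cite{Mi}.)
\item[(ii)] If $K^2>0$, then $X$ is projective, and by the Hodge index theorem
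a curve $C$ with $K\cdot C=0$ has $C^2<0$.
\item[(iii)] (Zariski's lemma.) A divisor of square zero supported in the
fibers of a fibration with connected fibers is a rational combination of whole
fibers.
\item[(iv)] (Canonical bundle formula.) Let $\pi:X\to\Sigma$ be a relatively
minimal elliptic fibration over a curve of genus $g$, with multiple fibers
$m_iF_i$. Then $R^1\pi_*\cO_X$ is a line bundle of degree $-\chi_h$, and
$K=\pi^*N+\sum(m_i-1)F_i$ for a line bundle $N$ of degree $\chi_h+2g-2$.
\end{itemize}

From gauge theory we need, besides the blowup formula, the general description
of monopoles as divisors (\cite[\S\S2--3]{FM}, \cite{Br}; see also \cite{DKO}).
Let $\fs_\delta$ be the canonical ${\rm Spin}^c$ structure twisted by
$\delta\in H^2(X,\Z)$. It has $c_1=2\delta-K$, and its conjugate is
$\fs_{K-\delta}$. Let $H_\delta$ be the Douady space of effective divisors of
class $\delta$, whose Zariski tangent space at $D$ is $H^0(\cO_D(D))$.

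\begin{itemize}
\item[(v)] Let $X$ be K\"ahler with $p_g>0$, and let $\delta^2=K\cdot\delta$.
If $H_\delta$ is smooth (possibly empty), then $SW(\fs_\delta)$ is the Euler
number of the obstruction bundle, with fibers $H^1(\cO_D(D))$, summed over the
components of $H_\delta$.
\end{itemize}

\stmt{Theorem 3.2.} {\it Every compact complex surface with $b_2^+>1$ is SST.}

\pf By the blowup case of Theorem 3.1 we may take $X$ minimal, and we may
suppose $c\ge4$. By (i), $K$ is effective. It is therefore nef: an irreducible
curve with $K\cdot C<0$ would have $C^2<0$, and would be exceptional by
adjunction. Thus $K^2\ge0$, $\chi_h\ge4$ and $p_g\ge3$.

\step{Step 1: $K^2=0$.} Suppose $K^2>0$. We show by induction on
$K\cdot L\ge0$ that
\[
h^0(L)\le K\cdot L+1\qquad\text{whenever $L$ and $K-L$ have nonzero sections.}
\]
This is clear if $h^0(L)=1$. Otherwise $|L|$ has a member through any given
point. There are only countably many irreducible curves of negative square, at
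most one in each homology class. Choosing the point on none of them, we find a
member with a component $C$ such that $C^2\ge0$. Then $k=K\cdot C\ge1$ by (ii),
and $L\cdot C\le k$ because $C$ is nef.

We have $h^0(L|_C)\le k$. For otherwise the sections vanishing at $k-1$ smooth
points would give a pencil of degree at most one, forcing $C\cong\mathbb P^1$,
contrary to adjunction. Hence
\[
h^0(L)\le h^0(L-C)+h^0(L|_C)\le K\cdot(L-C)+1+k=K\cdot L+1 .
\]
Taking $L=K$ gives $\chi_h\le p_g+1\le K^2+2$, contradicting $c\ge4$.

\step{Step 2: the fibration.} Remove the fixed part from a pencil in $|K|$,
leaving a nef class $M$. Since $0\le M^2\le K\cdot M\le K^2=0$, the remaining
pencil has no base points. Its Stein factorization $\pi:X\to\Sigma$ has general
fiber $f$ with $K\cdot f=0$, so it is an elliptic fibration. By (iv),
$R^1\pi_*\cO_X$ has no sections, and so $q=g$. Pulling back one-forms gives
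$h^{1,0}\ge q$, so $X$ is K\"ahler by (i).

\step{Step 3: the divisors.} If $SW(\fs_\delta)\neq0$, then by (v) and
conjugation both $\delta$ and $K-\delta$ are classes of effective divisors. As
$f$ is nef and $K\cdot f=0$, we get $\delta\cdot f=0$. By (iv), $K$ is
rationally a multiple of $f$, so also $\delta^2=K\cdot\delta=0$. By (iii), the
effective divisors with $D\cdot f=D^2=0$ are exactly
\[
D=\pi^*A+R,\qquad A\in\Sym^d\Sigma,\qquad R=\sum r_iF_i,\quad 0\le r_i<m_i,
\]
and this expression is unique.

Since $R$ contains no whole fiber, $\pi_*\cO(D)=\cO(A)$. Apply $\pi_*$ to
$0\to\cO_X\to\cO(D)\to\cO_D(D)\to0$. The connecting map goes from a torsion
sheaf to a line bundle, so it vanishes, and $\pi_*\cO_D(D)=\cO_A(A)$. The
tangent space at $D$ therefore has dimension $d$, which is also the dimension of
the family. So the relevant spaces $H_\delta$ are smooth, and their components
are copies of $\Sym^d\Sigma$, one for each pair $(d,R)$.

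\step{Step 4: the count.} By Riemann--Roch, $H^1(\cO_D(D))$ also has dimension
$d$. Its Serre dual is $H^0(K|_D)$. Let $\theta$ be a section of
$\cO(\sum(m_i-1)F_i)$ defining that divisor. For a local section $u$ of $N$, the
section $\theta\,\pi^*u$ of $K$ vanishes on $D$ if and only if $u$ vanishes on
$A$, because $0\le m_i-1-r_i<m_i$. We obtain an injection
\[
H^0(N|_A)\longrightarrow H^0(K|_D),
\]
holomorphic in $A$. Both sides have dimension $d$, so it is an isomorphism.

The Euler number of the bundle with fibers $H^0(N|_A)$ depends only on
$n=\deg N$, since ${\rm Pic}^n\Sigma$ is connected. As $n\ge\chi_h-2>0$, we may
compute it when $N$ has a section $u$ with $n$ simple zeros. The section
$A\mapsto u|_A$ then vanishes at the $\binom nd$ sets of $d$ distinct zeros of
$u$. Near each it reads $(u(p_1),\dots,u(p_d))$, so these zeros are
nondegenerate. Dualizing, the component $(d,R)$ contributes
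$(-1)^d\binom nd$. With $\upsilon=K$ all the twisting signs are $+1$, and
\begin{equation}\label{ell}
S_X=e^{-K}\,(1-e^{2f})^{n}\sum_R e^{2R}.
\end{equation}
This vanishes to order $n\ge\chi_h-2=c-2$. $\spadesuit$

\bigskip
Step 1 is a weak form of Noether's inequality, which is all that the theorem
requires. Formula \eqref{ell} and the use of symmetric products are due to
Friedman--Morgan \cite{FM} and Brussee \cite{Br}; see also \cite{DKO}. Steps 3
and 4 are a short form of their computation. The idea of counting the parts of a
canonical divisor is Witten's \cite{W}, and it appears in terms of the dual
obstruction space in \cite{CK}.

\section{The lower bound on the number of basic classes}

Let $B$ be the number of basic classes of $X$, with $x$ and $-x$ counted once.

\stmt{Theorem 4.1} (Generalized Noether inequality \cite{MMP1}). {\it If $X$ is
SST and $B>0$, then}
\[
B\ge\left\lfloor\frac{\chi_h-c_1^2}{2}\right\rfloor,
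\qquad\text{\it that is,}\qquad c_1^2\ge\chi_h-2B-1 .
\]

\pf Fix a basic class $x_0$ and any Euclidean inner product
$\langle\ ,\ \rangle$ on $H^2(X,\R)$. The polynomial
\[
P(x)=\prod_{y\ \rm basic,\ \it y\ne x_{\rm 0}}\langle x-y,\;x_0-y\rangle
\]
has degree at most $2B-1$. It is positive at $x_0$ and zero at every other basic
class, so
\[
\sum_x a(x)P(x)=a(x_0)P(x_0)\ne0 .
\]
By \eqref{rule}, $2B-1\ge c-2$. Thus $c\le2B+1$, which for the integer $c$ is
the same as $\lfloor c/2\rfloor\le B$. $\spadesuit$

\bigskip
The polynomial $P$ is Lagrange's interpolation polynomial, the classical dual of
the Vandermonde determinant. Products of affine functions which isolate one
point of a finite set are also familiar from covering problems such as
\cite{AF}.

The same proof gives a little more. Suppose the basic classes span a space of
dimension $r\ge1$. Being symmetric about the origin, they include affinely
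independent classes $x_0,\dots,x_r$. One affine function vanishes at
$x_1,\dots,x_r$ and not at $x_0$, and it can replace $r$ factors of $P$. Hence
\[
c_1^2\ge\chi_h-2B-2+r .
\]

\section{A remark on torsion}

In \cite{MMP1} basic classes are written as elements of $H^2(X,\Z)$, although
the sum rules see only their images in real cohomology. Counting integral
classes can only increase $B$. So Theorem 4.1 holds for that count too whenever
$S_X\not\equiv0$, and in particular whenever $H^2(X,\Z)$ is torsion free and
$SW\ne0$. The remaining possibility is that the integral basic classes cancel
completely modulo torsion. We show that the inequality can then fail, so our
convention loses nothing.

We use Taubes' product formula \cite{T}. If $X$ is cut along separating
three-tori, on each of which a fixed real two-dimensional cohomology class is
nonzero, then $\SWp_X\in\Z[H^2(X,\Z)]$ is the product of the relative invariants
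of the pieces. Let $Y$ be the complement of a neighborhood of a regular fiber in
the elliptic surface $E(n)$, and let $\Pi$ be a pair of pants. The relative
invariants of $Y$, $T^2\times\Pi$ and $T^2\times D^2$ are
$\pm(e^T-e^{-T})^{j}$, with $T$ the torus fiber and $j=n-1$, $1$ and $-1$
respectively \cite{T,MT}.

In $S^1\times\Pi$, let $h$ be the circle factor and let
$\gamma_0,\gamma_1,\gamma_2$ be the boundary circles of $\Pi$. Fill two boundary
tori with solid tori whose meridians are $3\gamma_1-h$ and $3\gamma_2+h$, and
call the result $V$. The cores are $\alpha=\gamma_1$ and $\beta=-\gamma_2$, and
\[
H_1(V)=\Z\,\beta\oplus(\Z/3)(\alpha-\beta),\qquad
h=3\alpha=3\beta,\qquad \gamma_0=\beta-\alpha .
\]
For $n\ge8$, form $X=Y\cup(S^1\times V)$, matching the fiber of $E(n)$ with
$S^1\times\gamma_0$. Since $Y$ is simply connected, $H_1(X)=\Z/3$, so
${\rm Spin}^c$ structures are determined by their Chern classes. Also
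$\chi_h=n$, $c_1^2=0$ and $b_2^+=2n-1$.

The map $H_2(\partial Y)\to H_2(Y)$ is injective, because
$H_3(Y,\partial Y)=H^1(Y)=0$. By Mayer--Vietoris, $H_2(S^1\times V)$ then
injects into $H_2(X)$. Hence $S^1\times h$, which has a copy on each of the
three gluing tori, has infinite order, and the product formula applies. Let $s$
and $t$ be the elements of the group ring dual to $S^1\times\beta$ and
$S^1\times(\alpha-\beta)$. Then $s$ has infinite order, $t$ has order three, and
\[
\SWp_X=\pm\frac{(t-t^{-1})^{n-1}(s^3-s^{-3})}{(ts-t^{-1}s^{-1})(s-s^{-1})}
=\pm(t-t^{-1})^{n-1}(t^{-1}s-ts^{-1}).
\]
For the second equality, $(s^3-s^{-3})/(ts-t^{-1}s^{-1})=t^{-1}s^2+1+ts^{-2}$.
This differs from $(s-s^{-1})(t^{-1}s-ts^{-1})$ by $1+t+t^{-1}$, which is
annihilated by $t-t^{-1}$.

The series is nonzero, as one sees by setting $t=e^{2\pi i/3}$. It is supported
on the six classes $s^{\pm1}t^j$, all of square zero. So $X$ has simple type,
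with between one and three integral basic classes up to sign. Setting $t=1$
shows that $S_X\equiv0$, so $X$ is SST. But $\lfloor c/2\rfloor\ge4$.

\end{document}
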